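# Size of the quantum gap at a topological contact between energy bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, by semi-classical analysis in $\mathbb R^n$, the spectral gap that quantization can open at a contact between the bands of a Hermitian matrix symbol. For every smooth symbol, whatever the nature of the contact, this gap is $O(\epsilon^{2/3})$, where $\epsilon$ is the semi-classical parameter. The bound is attained by the "topological contact without exchange of states" pointed out by Faure. Up to four degrees of freedom we obtain the order of the largest gap in every topological class: it is $1$, $\epsilon^{2/3}$ or $0$. The gap is only $O(\epsilon)$ if the contact carries a local K-theory class or, for traceless two-band symbols, any non-trivial homotopy class. We give applications to Bloch waves in a magnetic field and to subelliptic systems.

## 1 Introduction

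In a system with slow and fast motions, such as a rotating and vibrating molecule, the energy levels form bands, and levels can pass from one band to another when a parameter varies. Faure and Zhilinskii [9] related this exchange to Chern indices. Faure [8] proved a general formula, which he also used to describe equatorial waves. For $n$ degrees of freedom, a contact between two bands is enclosed by a sphere $S^{2n}$, and the lower band defines a vector bundle $F\to S^{2n}$. The net number $\mathcal N$ of exchanged levels equals the Chern index $\mathcal C$ of $F$.

This formula does not see all the topology. As observed in [8, Section 2.6], there are non-trivial bundles with $\mathcal C=0$, the first one being of rank 2 over $S^6$. The classical bands then have to touch, although no level has to cross. A quantum gap may remain, and it tends to zero with $\epsilon$. Its size is not determined in [8].

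In this paper we show that the quantum gap at any contact is $O(\epsilon^{2/3})$. We construct a symbol in Faure's class whose gap has exactly this order, and we determine the largest gap for all bundles with $n\le4$. We also give two topological conditions under which the gap is $O(\epsilon)$. One of them involves homotopy classes, such as the Hopf invariant, that K-theory does not detect. For $n\ge5$ the upper bounds hold, but we do not know the optimal exponent for each bundle.

To our knowledge, the only earlier bound for arbitrary matrix symbols is $O(\epsilon^{1/2})$, given by a wave packet. It corresponds to the loss of half a derivative in the work of Lars Hörmander [11], and to the Hölder continuity of magnetic spectra, see Joseph Avron, Pierre van Mouche and Barry Simon [1] and Jean Bellissard [2]. Finer results require hypotheses on the symbol. Nils Dencker, Johannes Sjöstrand and Maciej Zworski [6] treat scalar symbols, Dencker [5] treats systems of principal type, and Horia Cornean, Bernard Helffer and Radu Purice [4] treat conical crossings. The exponent $2/3$ appears in [5, 6], and in the Landau levels found by Petra Dietl, Frédéric Piéchon and Gilles Montambaux [7]. We prove that it is extremal among all systems.

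Our main tool is a variant of the spectral localizer of Terry Loring and Hermann Schulz-Baldes [16]. Local and phase space versions are due to Alexander Cerjan and Schulz-Baldes [3], and to Lucien Jezequel and Christophe Mora [14]. The idea of bounding a gap by the index of a nearby operator is due to Cumrun Vafa and Edward Witten [20].

Section 2 presents the model and the results, and proves the two general upper bounds. Section 3 constructs the contacts without exchange of states. Section 4 treats two bands, and Section 5 gives applications. Appendices A and B collect the facts that we use on pseudo-differential operators and on homotopy groups.

## 2 A general model on $\mathbb R^n$ and bounds on the gap

### 2.1 Admissible family of symbols

Let $\mu\in\mathbb R^l$, $l\ge0$, be a parameter and let $z=(x,\xi)\in\mathbb R^{2n}$, $n\geq 1$. We write $\rho=(\mu,z)\in\mathbb R^N$ with $N=l+2n$, and $B$ for the closed unit ball of $\mathbb R^N$. A **symbol** is a smooth function
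$$H:\mathbb R^N\to\mathrm{Herm}(\mathbb C^d),$$
independent of $\epsilon$ and bounded together with all its derivatives. Its Weyl quantization in $z$ is
$$\hat H_\mu=\mathrm{Op}_\epsilon(H(\mu,\cdot)),\qquad 0<\epsilon\le1 .$$
The positive constants $c,C$ never depend on $\epsilon$.

The **contact set** is $Z=\{\det H=0\}$. Over $\mathbb R^N\setminus Z$, the eigenvectors of $H$ with negative eigenvalue span a vector bundle $F$, of locally constant rank. Some of the results use the following hypothesis.

**Assumption 2.1 «Gap at infinity».** For $|\rho|\ge1$ the matrix $H(\rho)$ is invertible, with uniformly bounded inverse.

For $l=1$ this is the setting of [8]. In that case we call $F|_{\partial B}\to S^{2n}$ the **bundle of the symbol**.

### 2.2 The quantum gap

**Definition 2.2.** The **quantum gap** of $H$ is
$$g(\epsilon)=\inf_\mu\operatorname{dist}\big(0,\operatorname{Spec}\hat H_\mu\big)=\inf_\mu\ \inf_{\|u\|=1}\|\hat H_\mu u\|.$$

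**Question 2.3.** How large can $g(\epsilon)$ be when $Z\neq\emptyset$?

The answer requires no assumption on the symbol.

**Theorem 2.4 «Two-thirds law».** *Suppose that $\dim\ker H(\mu_0,z_0)=k\ge1$. There exists $C$ such that, for every $\epsilon$, the spectral projector of $\hat H_{\mu_0}$ on $[-C\epsilon^{2/3},C\epsilon^{2/3}]$ has rank at least $k/2^n$. In particular*
$$g(\epsilon)\le C\epsilon^{2/3}.\tag{2.1}$$

**Remark 2.5.** The constant depends on the smallest modulus of a non-zero eigenvalue of $H(\mu_0,z_0)$. So it need not be uniform when $H$ is replaced by $H-E$. Indeed a conical crossing has gaps of order $\epsilon^{1/2}$, at energies $E$ that tend to zero with $\epsilon$.

### 2.3 Topology of the contact and size of the gap

**Theorem 2.6 «Largest gap in a topological class».** *Let $l=1$ and $n\le4$, and let $F\to S^{2n}$ be a complex vector bundle with Chern index $\mathcal C$. Consider the symbols that satisfy Assumption 2.1 and whose bundle is isomorphic to $F$. The following holds for small $\epsilon$.*

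1. *If $F$ is trivial, one of these symbols has $g(\epsilon)\ge c$.*
2. *If $F$ is non-trivial and $\mathcal C=0$, all of them have $g(\epsilon)=O(\epsilon^{2/3})$, and one of them has $g(\epsilon)\ge c\,\epsilon^{2/3}$.*
3. *If $\mathcal C\ne0$, all of them have $g(\epsilon)=0$.*

The new statement is item 2. Item 1 is given by a constant symbol, and item 3 follows from the formula $\mathcal N=\mathcal C$ of [8].

The next result applies even when the local invariants of the contact have total sum zero. We say that $F$ is **stably trivial** on a set if it has constant rank there and its sum with some trivial bundle is trivial.

**Theorem 2.7 «Local topology».** *Suppose that $F$ is not stably trivial on a compact set $X\subset\mathbb R^N\setminus Z$, and let $\delta=\min_{\rho\in X}\operatorname{dist}(0,\operatorname{Spec}H(\rho))$. Then*
$$\delta\, g(\epsilon)\le C\epsilon ,$$
*where $C$ depends on $H$ but not on $X$.*

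For two bands, every homotopy class has the same effect. We denote by $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices.

**Theorem 2.8 «Two bands».** *Let $H=h\cdot\sigma$, with $h:\mathbb R^N\to\mathbb R^3$, satisfy Assumption 2.1. If $h/|h|:\partial B\to S^2$ is not homotopic to a constant, then $g(\epsilon)\le C\epsilon$.*

The order $\epsilon$ is optimal in both theorems, see Section 4.1. Theorem 2.6 shows that the analogue of Theorem 2.8 is false for four bands.

### 2.4 Special case of linear symbols

We write $\|\hat zu\|^2=\sum_j\|\hat z_ju\|^2$ and $\|\hat z\hat zu\|^2=\sum_{i,j}\|\hat z_i\hat z_ju\|^2$. Let $\mathbb S$ be the exterior algebra of $\mathbb C^n$, let $c_j^\dagger$ be the exterior product by the $j$-th basis vector, and let $\Gamma=(-1)^{\deg}$. On $L^2(\mathbb R^n)\otimes\mathbb S$ we use the classical Bott–Dirac operator
$$D=\sum_{j=1}^n\Big(c_j^\dagger(\hat x_j+i\hat\xi_j)+c_j(\hat x_j-i\hat\xi_j)\Big)=\sum_{j=1}^{2n}\gamma_j\hat z_j .$$
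The matrices $\gamma_j$ and $\Gamma$ anticommute with each other, and $D^2=\sum_j\hat z_j^2+\epsilon(2\deg-n)$. Hence $D$ has compact resolvent. Its kernel is spanned by a centered Gaussian, on which $\Gamma=1$, and
$$\|\hat zu\|^2\le\|Du\|^2+n\epsilon\|u\|^2.\tag{2.2}$$

Let $Q(z)$ be a symbol, or a linear function with Hermitian values. For $\kappa>0$ we define the **localizer**
$$\Lambda=\hat Q\otimes\Gamma+\kappa D .$$
We have $\Lambda^2=\hat Q^2+\kappa^2D^2+\kappa\sum_j[\hat Q,\hat z_j]\otimes\Gamma\gamma_j$. Each commutator is $\pm i\epsilon$ times the quantization of a first derivative of $Q$. Therefore
$$\|\hat Qu\|^2+\kappa^2\|Du\|^2\le\|\Lambda u\|^2+C_0\kappa\epsilon\|u\|^2,\tag{2.3}$$
where $C_0>0$ depends only on bounds for the derivatives of $Q$.

**Lemma 2.9.** *If $Q:\mathbb R^{2n}\to\mathrm{Herm}(\mathbb C^k)$ is linear, then for every $\kappa>0$ the kernel of $\Lambda$ consists of Schwartz functions and has dimension at least $k$.*

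*Proof.* The space $\mathcal B=\{u\in L^2:\|\hat zu\|<\infty\}$ embeds compactly in $L^2$. For $s\in[0,1]$, the operator $\Lambda_s=s\hat Q\otimes\Gamma+\kappa D$ is linear in $\hat z$. So it exchanges even and odd functions of $x$, and defines a continuous family
$$\Lambda_s:\mathcal B_{\rm even}\to L^2_{\rm odd}.$$
By (2.2) and (2.3), the norm of $\mathcal B$ is controlled by $\|\Lambda_su\|+\|u\|$. These operators are thus semi-Fredholm, and their index does not depend on $s$.

At $s=0$ the kernel has dimension $k$. The cokernel is zero, because $D$ has no odd zero mode. The index is therefore $k$, and $\dim\ker\Lambda_1\ge k$.

Finally, the square of the symbol of $\Lambda$ is $Q(z)^2+\kappa^2|z|^2$. So $\Lambda$ is globally elliptic and its kernel lies in the Schwartz space $\mathcal S$ [18, Chapter IV]. ∎

**Remark 2.10.** Letting $\kappa\to0$ in (2.3) shows that $0\in\operatorname{Spec}\hat Q$ for every linear Hermitian $Q$, elliptic or not. This includes the molecular normal form and the Matsuno model of [8] at $\mu=0$. For tilted Dirac cones, a zero level was obtained from the symmetry of the spectrum in [10].

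### 2.5 Proof of Theorem 2.4

We fix $\mu=\mu_0$ and translate $z_0$ to $0$. Write
$$H(z)=H(0)+L(z)+R(z),$$
with $L$ linear and $R=O(|z|^2)$. Let $\pi$ be the orthogonal projector on $\ker H(0)\simeq\mathbb C^k$. We apply Lemma 2.9 with
$$Q=\pi L\pi,\qquad\kappa=\epsilon^{1/3}.$$

Let $u\in\ker\Lambda$ with $\|u\|=1$. From (2.2) and (2.3),
$$\|\hat Qu\|\le C\epsilon^{2/3},\qquad\|\hat zu\|\le C\epsilon^{1/3}.\tag{2.4}$$
Next, $\Lambda\hat z_ju=[\Lambda,\hat z_j]u$ has norm $O(\epsilon)$. So (2.3), applied to $\hat z_ju$, gives $\kappa^2\|D\hat z_ju\|^2\le C\epsilon^2$. With (2.2) we get
$$\|\hat z\hat zu\|\le C\epsilon^{2/3}.\tag{2.5}$$

Let $W$ be the inverse of $H(0)$ on the range of $1-\pi$, extended by zero on the range of $\pi$. Put $v=u-W\hat Lu$. The two terms are orthogonal, so $\|v\|\ge1$. Since $H(0)W=1-\pi$, we have
$$\hat Hv=\hat Qu-\hat LW\hat Lu+\hat Ru-\hat RW\hat Lu .$$
The first two terms are $O(\epsilon^{2/3})$ by (2.4) and (2.5). Taylor's formula gives
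$$R=\sum_jz_jR_j=\sum_{i,j}z_iz_jR_{ij},$$
where $R_j$ and $R_{ij}$ are bounded with all their derivatives. So the third term is $O(\epsilon^{2/3})$ by (A.2), and the fourth is $O(\epsilon^{2/3})$ by (A.1).

We have found a space of dimension at least $k$ on which $\|(\hat H\otimes\mathrm{Id}_{\mathbb S})v\|\le C\epsilon^{2/3}\|v\|$. Since $\dim\mathbb S=2^n$, the spectral theorem gives the result. ∎

### 2.6 Proof of Theorem 2.7

The set $Z$ is not empty, since otherwise $F$ would be trivial. A Gaussian wave packet at a point of $Z$, together with (A.1), gives $g:=g(\epsilon)\le C\sqrt\epsilon$. We fix $\epsilon$ and may suppose that $g>0$.

For $\rho=(\mu,z)$ and $s\in[0,1]$ we put
$$Q_{\rho,s}=(1-s)H(\mu,z+\cdot)+sH(\rho),\qquad\Lambda_{\rho,s}=\hat Q_{\rho,s}\otimes\Gamma+\kappa D,\qquad\kappa=\frac{g^2}{2C_0\epsilon},$$
where $C_0$ is valid in (2.3) for all $\rho$ and $s$. These operators are self-adjoint with compact resolvent, and $\hat Q_{\rho,s}$ is norm continuous in $(\rho,s)$. Since $\hat Q_{\rho,0}$ is unitarily equivalent to $\hat H_\mu$, inequality (2.3) shows that $\Lambda_{\rho,0}$ is invertible for every $\rho$.

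Suppose that $\Lambda_{\rho,s}u=0$ with $\rho\in X$ and $\|u\|=1$. Then (2.3) gives $\|\hat Q_{\rho,s}u\|\le g$ and $\|Du\|\le C\epsilon/g$. By (A.1) and (2.2),
$$\delta\le\|H(\rho)u\|\le g+C\big(\epsilon/g+\sqrt\epsilon\big)\le C_1\epsilon/g .$$

Assume now that $\delta g>C_1\epsilon$, and let $B'$ be a closed ball containing $X$. Then $\Lambda_{\rho,s}$ is invertible on the compact set
$$(B'\times\{0\})\cup(X\times[0,1]).$$
Let $\Pi$ be the finite rank spectral projector of $D$ on $[-r,r]$. As $r\to\infty$, the Schur complement of $\Lambda_{\rho,s}$ on $\operatorname{Ran}\Pi$ differs from $\Pi\Lambda_{\rho,s}\Pi$ by $O(1/r)$. Its inverse is $\Pi\Lambda_{\rho,s}^{-1}\Pi$, which is bounded uniformly in $\rho$, $s$ and $r$. So for large $r$ the matrices $\Pi\Lambda_{\rho,s}\Pi$ are invertible, and their negative eigenspaces form a vector bundle. This bundle is trivial on $B'\times\{0\}$, hence on $X\times\{1\}$.

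At $s=1$ the operator is $H(\rho)\otimes\Gamma+\kappa D$. On $\mathbb C^d\otimes\ker D$ it equals $H(\rho)$. On the orthogonal complement it is homotopic to $\kappa D$ through invertible operators, because
$$(tH(\rho)\otimes\Gamma+\kappa D)^2=t^2H(\rho)^2+\kappa^2D^2 .$$
So the trivial bundle on $X\times\{1\}$ is the sum of $F$ and a trivial bundle. This contradicts the hypothesis. ∎

## 3 Gap at a topological contact without exchange of states

### 3.1 Simple model (normal form)

In this section $z'\in\mathbb R^4$ denotes the first two degrees of freedom, and we write $x=x_1+ix_2$, $\xi=\xi_1+i\xi_2$. Given $w\in\mathbb C$ and real constants $\lambda,t$, we set
$$p=x^2-w^2,\qquad m=\operatorname{Re}(x\bar w),\qquad A=\begin{pmatrix}\bar\xi&\bar p\\-p&\xi\end{pmatrix},$$
$$M(z',w)=\begin{pmatrix}\lambda m+t|x|^2\sigma_3&A^\dagger\\A&-\lambda m\end{pmatrix}\in\mathrm{Herm}(\mathbb C^4).\tag{3.1}$$
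For $t=0$ and $\lambda>0$, the square of $M$ is scalar:
$$M^2=|\xi|^2+|p|^2+\lambda^2m^2\ \ge\ |\xi|^2+c(|x|^2+|w|^2)^2 .\tag{3.2}$$
Hence, for all small $t$, the matrix $M$ is invertible except at $(z',w)=0$. Let $\hat M_w$ be its quantization in $z'$.

**Proposition 3.1 «Gap of the normal form».** *There exists $\lambda>0$ such that, for every sufficiently small $t>0$, there is $c>0$ with*
$$\|\hat M_wv\|\ge c\Big(\epsilon^{2/3}\|v\|+\epsilon^{1/3}\big(\|\hat z'v\|+|w|\,\|v\|\big)\Big)\tag{3.3}$$
*for all $w\in\mathbb C$, $\epsilon\in(0,1]$ and $v\in\mathcal S$.*

The operator $\hat A$ describes two vortices at $x=\pm w$, as in [13], and has two zero modes. We will see that the term $\lambda m$ splits them for $w\neq0$, and that the term $t|x|^2\sigma_3$ splits them at $w=0$.

*Proof.* The scaling of $x$ and $w$ by $\epsilon^{1/3}$ turns $\hat M_w$ into $\epsilon^{2/3}$ times the same operator with $\epsilon=1$. So it is enough to prove, for $\epsilon=1$, that
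$$\|v\|_w:=\|\nabla v\|+\|(1+|x|^2+|w|^2)v\|\le C\|\hat M_wv\|.\tag{3.4}$$
We work on the domain $\mathcal D=\{v:\|v\|_0<\infty\}$, which embeds compactly in $L^2$. We write
$$S=\begin{pmatrix}0&\hat A^\dagger\\\hat A&0\end{pmatrix},\qquad J=\mathrm{diag}(1,1,-1,-1).$$

*Step 1: the kernel of $S$.* This computation is known in supersymmetric quantum mechanics [15]. The operator $\hat\xi=-2i\partial_{\bar x}$ commutes with $p$. Put
$$\alpha f=(\hat\xi f,pf),\qquad\beta(a,b)=-pa+\hat\xi b .$$
Then $\beta\alpha=0$, $\hat Av=(\alpha^\dagger v,\beta v)$, and
$$\hat A\hat A^\dagger=(-\Delta+|p|^2)\,\mathrm{Id}_{\mathbb C^2}.$$
The operator $-\Delta+|p|^2$ is an isomorphism of $\mathcal S$. Its lowest eigenvalue $s_w^2$ is positive and continuous in $w$. Since $|p|\ge|w|\operatorname{dist}(x,\mathbb Rw)$, comparison with a harmonic oscillator gives
$$s_w^2\ge\max(|w|,c).$$
Thus $\ker S=\ker\hat A\oplus0$, and $|S|\ge s_w$ on the orthogonal complement. We denote by $P$ the orthogonal projector on $\ker S$. It depends continuously on $w$, as a map from $L^2$ to $\mathcal D$.

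On the first two components, $P=1-\hat A^\dagger(\hat A\hat A^\dagger)^{-1}\hat A$. So $P$ preserves $\mathcal S$ and identifies $P\mathcal S$ with
$$\mathcal H=(\ker\beta\cap\mathcal S)/\alpha\mathcal S .$$
We claim that $\mathcal H\simeq\mathbb C[x]/(p)$. Take a radial $\chi\in C_c^\infty$ equal to $1$ on an open disc containing $\pm w$, and send a polynomial $q$ to
$$\big(q\,(\hat\xi\chi)/p,\ q\chi\big)\in\ker\beta .$$
An element $(a,b)\in\ker\beta\cap\mathcal S$ lies in $\alpha\mathcal S$ exactly when $b/p$ is smooth. So the kernel of our map is the ideal $(p)$. For surjectivity, given $(a,b)$, solve $\hat\xi f=a$ on the disc with $f\in C_c^\infty$. Then $b-pf$ is holomorphic on the disc, hence congruent there to a polynomial modulo $p$. This proves the claim.

Since $P\mathcal S$ is dense in $\ker S$, this kernel has dimension 2. Multiplication by $x$ commutes with $\alpha$ and $\beta$, so $PxP$ is similar to multiplication by $x$ in $\mathbb C[x]/(p)$. It is therefore non-zero and traceless, with eigenvalues $\pm w$.

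Write $w=|w|e^{i\theta}$. The Hermitian part of $e^{-i\theta}PxP$ has norm at least $|w|$. At $w=0$ it is non-zero for every $\theta$, because a non-zero nilpotent matrix is not anti-Hermitian. Its norm is thus bounded below. As it is a traceless Hermitian $2\times2$ matrix, we obtain
$$\|PmPv\|\ge c|w|\,\|Pv\|.\tag{3.5}$$

*Step 2: the case $t=0$, $w\ne0$.* Here $\hat M_w=S+\lambda mJ$ and
$$\hat M_w^2=S^2+\lambda^2m^2+\lambda[S,m]J,\tag{3.6}$$
where $[S,m]$ is a constant matrix of norm $|w|$. Suppose that $\hat M_wv=0$ with $\|v\|=1$. Then $\|Sv\|^2\le\lambda|w|$, so $\|(1-P)v\|\le\sqrt\lambda$. Applying $P$ to the equation gives $Pmv=0$. Moreover
$$\|(1-P)mP\|\le s_w^{-1}\|[S,m]P\|\le C|w| .$$
With (3.5) we get
$$c|w|\,\|Pv\|\le\|Pm(1-P)v\|\le C|w|\sqrt\lambda .$$
Hence $1\le C\lambda$, with $C$ independent of $w$ and $\lambda$. We fix $\lambda<1/C$. Then, for $t=0$, the operator $\hat M_w$ is injective for every $w\neq0$.

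*Step 3: the case of small $w$ and $t$.* At $w=0$, the rotations
$$(a,b)(x)\mapsto\big(e^{i\varphi}a(e^{i\varphi}x),\,b(e^{i\varphi}x)\big)$$
preserve $\ker\beta$ and $\alpha\mathcal S$. So the classes of $1$ and $x$ give an orthonormal basis $e_0,e_1$ of the kernel. In polar coordinates $x=re^{i\varphi}$ it has the form
$$e_j=\big(a_j(r)e^{i(j-1)\varphi},\ b_j(r)e^{ij\varphi}\big).$$
The equation $\hat Ae_j=0$ reads
$$a_j'=\frac{1-j}{r}a_j-ir^2b_j,\qquad b_j'=\frac jrb_j+ir^2a_j ,$$
and it implies
$$\big(|a_j|^2-|b_j|^2\big)'=\frac2r\Big((1-j)|a_j|^2-j|b_j|^2\Big).$$
Integrating from $r=\infty$ gives $|a_0|\le|b_0|$ and $|a_1|\ge|b_1|$. Equality cannot hold identically, since one component, and then the other, would vanish. Therefore the numbers $d_j=\langle e_j,|x|^2\sigma_3e_j\rangle$ satisfy $d_0<0<d_1$.

Now $\hat M_w-S|_{w=0}$ is $O(|w|+|t|)$ as a map from $\mathcal D$ to $L^2$. The Schur complement of $\hat M_w$ on $\mathrm{Span}(e_0,e_1)$ is therefore
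$$\begin{pmatrix}td_0&\lambda\bar\tau w\\\lambda\tau\bar w&td_1\end{pmatrix}+O(|w|^2+t^2),\qquad\tau=\tfrac12\langle e_1,xe_0\rangle\ne0 .$$
The determinant of the leading matrix is at most $-c(t^2+|w|^2)$. So there is $r_0>0$ such that $\hat M_w$ is injective for $|w|\le r_0$ and $0<t\le r_0$.

*Step 4: uniformity.* We have $S^2=-\Delta+|p|^2+O(|x|)$. With (3.2) and (3.6), this gives
$$\|v\|_w\le C(\|\hat M_wv\|+\|v\|)$$
uniformly in $w$, first for $t=0$ and then for small $t$. For large $|w|$, the last term is absorbed on the left. On a compact set of values of $w$ where $\hat M_w$ is injective, it is removed by compactness of $\mathcal D\subset L^2$.

Step 2 thus gives (3.4) for $t=0$ and $|w|\ge r_0$, and this estimate persists for small $t$. For each such $t\in(0,r_0]$, Step 3 gives (3.4) for $|w|\le r_0$. ∎

We fix such values of $\lambda$ and $t$.

### 3.2 The symbol and its topological class

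Let $n\in\{3,4\}$. We collect the remaining variables in $y=(\mu,\zeta)$, where $\zeta=(x_j+i\xi_j)_{j\ge3}\in\mathbb C^{n-2}$. The function
$$w_0(y)=|\zeta|^2-\tfrac14+i\mu$$
vanishes transversally on a sphere $K$ of dimension $2n-5$. For $y$ near $K$ we define $w(y)\in\mathbb C$ and $G(y)\in U(2)=Sp(4,\mathbb R)\cap SO(4)$ as follows.

- If $n=3$, then $w=\zeta w_0$ and $G=\mathrm{Id}$.
- If $n=4$, then $w=w_0$ and $G=\zeta/|\zeta|\in S^3=SU(2)$.

The map $\Phi_0(y,z')=(G(y)z',w(y))\in\mathbb R^6$ vanishes transversally on $Z=K\times\{0\}$. It extends from a small tubular neighborhood of $Z$ to a smooth map $\Phi:\mathbb R^{2n+1}\to\mathbb R^6$ with no other zero. Indeed the obstructions lie in $H^{j+1}(\mathbb R^{2n+1},Z;\pi_j(S^5))$. The pair has cohomology only for $j=2n-5\le3$, and then $\pi_j(S^5)=0$.

We define
$$H=M\circ\Phi ,\tag{3.7}$$
cut off outside $B$ as in Appendix A. This symbol satisfies Assumption 2.1, and its contact set is $Z$.

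**Proposition 3.2 «Topology of the symbol».** *The bundle of (3.7) is the non-trivial bundle of rank 2 over $S^{2n}$.*

*Proof.* We use the notation of Appendix B. The suspension of $\Phi/|\Phi|:S^{2n}\to S^5$ is the Pontryagin–Thom class of the sphere $Z$ framed by $d\Phi$. The framing given by $(z',w_0)$ represents zero, as one sees by deforming $-\frac14$ to $+\frac14$. Our framing differs from it by a generator of $\pi_{2n-5}(SO(6))$. Hence $\Phi/|\Phi|$ generates $\pi_{2n}(S^5)$. It is thus a suspension $\Sigma f$, where $f=\eta_4$ if $n=3$, and $f$ is an odd multiple of $\nu_4$ if $n=4$.

We can deform $t$ to $0$ without changing the bundle. Then $M$ depends only on $(\xi,p,\lambda m)\in\mathbb R^5$. Over the unit sphere $S^4$, its negative bundle has clutching function $A$, which is a homeomorphism $S^3\to SU(2)$. Moreover
$$p=(x+w)(x-w),\qquad4m=|x+w|^2-|x-w|^2 .$$
So, up to orientation, $(x,w)\mapsto(p,\lambda m)$ represents the Hopf class $\eta_2$, and $(z',w)\mapsto(\xi,p,\lambda m)$ represents $\Sigma^2\eta_2=\Sigma\eta_3$.

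Therefore $F$ is the pull-back of this negative bundle by $\Sigma(\eta_3\circ f)$. Its clutching function is $\eta_3\circ f$, which is the non-zero element of $\pi_{2n-1}(SU(2))=\pi_{2n-1}(U(2))$. ∎

### 3.3 Quantum gap

**Proposition 3.3.** *The symbol (3.7) has $g(\epsilon)\ge c\,\epsilon^{2/3}$ for small $\epsilon$.*

*Proof.* All estimates are uniform in $\mu$. Let $\mathcal V$ be a small open neighborhood of $K$. Choose matrices $f_\alpha\in C_c^\infty$ such that
$$H'(y,z')=\sum_{|\alpha|\le2}f_\alpha(y)\,z'^\alpha$$
equals $M\circ\Phi_0$ for $y\in\mathcal V$. Take $\chi\in C_c^\infty$ equal to $1$ near $Z$, supported in an open set where $y\in\mathcal V$ and $H=H'$. Let $\|u\|=1$ and $v=\hat\chi u$. By Lemma A.1,
$$\|u-v\|+\|\hat H'v\|\le C(\|\hat Hu\|+\epsilon).\tag{3.8}$$

Let $V=Tv$, where $T$ is the wave packet transform in the variables $x_3,\dots,x_n$. For fixed $\mu$, this is a function of $\zeta$ with values in $L^2(\mathbb R^2;\mathbb C^4)$. The functions $\mathrm{Op}_\epsilon(z'^\alpha)V$ are $O(\epsilon^\infty)$ in $L^2$ outside $\{y\in\mathcal V\}$. Below, all norms involving $V$ are taken over $\{y\in\mathcal V\}$. We put
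$$E=\|\hat z'V\|+\|wV\| .$$

Let $\hat H'(y)$ be the quantization of $H'$ in $z'$ alone. For $y\in\mathcal V$ it is conjugate to $\hat M_{w(y)}$ by a metaplectic operator. This operator preserves $\|\hat z'\,\cdot\|$, because $G(y)$ is orthogonal. So (3.3) gives
$$\|\hat H'(y)V\|\ge c\big(\epsilon^{2/3}\|V\|+\epsilon^{1/3}E\big).\tag{3.9}$$

On the other hand,
$$T\hat H'v-\hat H'(y)V=\sum_\alpha\big(T\hat f_\alpha-f_\alpha T\big)\mathrm{Op}_\epsilon(z'^\alpha)v .$$
We estimate each term by Lemma A.2. The non-zero entries of $f_0$ are $\pm w^2$ and $\pm\bar w^2$ on $\mathcal V$, so $|\nabla f_0|\le C|w|$ there. Since $\chi$ has compact support, we also have $\|\hat z'\hat z'v\|\le C\|\hat z'v\|+O(\epsilon^\infty)$. Hence
$$\|\hat H'(y)V\|\le\|\hat H'v\|+C\epsilon^{1/2}E+C\epsilon .$$
For small $\epsilon$, the term $\epsilon^{1/2}E$ is absorbed by (3.9). We obtain $\epsilon^{2/3}\|v\|\le C(\|\hat H'v\|+\epsilon)$. With (3.8), this gives $\|\hat Hu\|\ge c\,\epsilon^{2/3}$. ∎

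### 3.4 Conclusion on the model (3.7)

We can now prove item 2 of Theorem 2.6. A non-trivial bundle on $S^{2n}$ does not extend to $B$. So every symbol with this bundle has $Z\ne\emptyset$, and Theorem 2.4 gives the upper bound.

By Appendix B, the only non-trivial bundles with $\mathcal C=0$ and $n\le4$ are one bundle of rank 2 over $S^6$ and one bundle of rank 2 over $S^8$. Propositions 3.2 and 3.3 give the lower bound for both. ∎

## 4 Gap and homotopy classes for two bands

### 4.1 Simple model

Take $l=0$, $n=2$, $\zeta_j=x_j+i\xi_j$ and
$$h=\Big(2\operatorname{Re}\bar\zeta_1\zeta_2,\ \ 2\operatorname{Im}\bar\zeta_1\zeta_2,\ \ |\zeta_1|^2-|\zeta_2|^2+\tfrac13|\zeta|^2\Big).$$
This describes two resonant vibrations coupled to a two-level system. The map $h/|h|:S^3\to S^2$ has Hopf invariant $\pm1$. The bundle $F$ is trivial on $\mathbb R^4\setminus\{0\}$, so Theorem 2.7 does not apply.

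On the $k$-th level of the harmonic oscillator we have
$$\mathrm{Op}_\epsilon(h\cdot\sigma)=2\epsilon\big(2\,\mathbf J\cdot\sigma+\tfrac13(k+1)\sigma_3\big),$$
where $\mathbf J$ is a spin $k/2$. For $k\ge1$ the eigenvalues of $2\,\mathbf J\cdot\sigma$ are $k$ and $-k-2$, and for $k=0$ it vanishes. The gap is thus $2\epsilon/3$. By Lemma A.1, the cut-off symbol has $g(\epsilon)\ge c\epsilon$ for small $\epsilon$. So Theorem 2.8 is sharp.

In the same way, the scalar function $x^2+\xi^2-\frac14$ on $\mathbb R^2$ has gap $\epsilon$ when $1/\epsilon\in8\mathbb N$. So the order $\epsilon$ in Theorem 2.7 cannot be improved.

### 4.2 Proof of Theorem 2.8

Suppose that $g(\epsilon)/\epsilon$ is unbounded. We will remove all the zeros of $h$ without changing it on $\partial B$. Let $c(h)$ be the pull-back by $h/|h|$ of the generator of $H^2(S^2;\mathbb Z)$. It equals $\pm c_1(F)$. On compact sets we use Čech cohomology.

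*Step 1: three consequences of the gap.*

**(a)** *The class $c(h)$ vanishes on every compact subset of $\mathbb R^N\setminus Z$.* This follows from Theorem 2.7.

**(b)** *We have $dh\ne0$ on $Z$.* Otherwise a Gaussian wave packet and (A.2) would give $g=O(\epsilon)$.

**(c)** *The set $Z$ contains no non-empty submanifold $Y$ of codimension 2 along which $dh$ has rank 2.*

To prove (c), suppose first that some Poisson bracket $\{h_i,h_j\}$ is non-zero at a point of $Y$. After a rotation of $\mathbb R^3$, the linear part of $H$ in $z$ at this point is $\ell_1\sigma_1+\ell_2\sigma_2$, with $\{\ell_1,\ell_2\}\ne0$. One of the operators $\hat\ell_1\pm i\hat\ell_2$ annihilates a Gaussian wave packet. So $g=O(\epsilon)$ by (A.2).

Suppose now that all the brackets vanish on $Y$. Near a point of $Y$ where the rank of $d_zh$ is maximal, the projection $Y\to\mathbb R^l$ has constant rank. Its fiber through this point is a submanifold of $\mathbb R^{2n}$ with tangent space $\ker d_zh$, and it is coisotropic. So it contains a piece of Lagrangian manifold, which is a graph $\xi=d\phi(x)$ after a linear symplectic change of variables. Since $H$ vanishes on this graph, a state $a(x)e^{i\phi(x)/\epsilon}$ gives $g=O(\epsilon)$ again. This proves (c).

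By (a), $dh$ never has rank 3 on $Z$. Hence $Z=Z_1\cup Z_2$, where $dh$ has rank $j$ on $Z_j$, and $Z_1$ is compact. On an open neighborhood $U_1$ of $Z_1$, the largest eigenvalue of $dh\,dh^T$ is simple. We denote its eigenline by $\ell(\rho)\subset\mathbb R^3$. All neighborhoods are taken in the interior of $B$.

*Step 2: removal of the zeros outside $U_1$.* On an open neighborhood $U_2$ of $Z_2$, disjoint from $Z_1$, the smallest eigenvalue of $dh\,dh^T$ is simple. Let $\nu(\rho)$ be its eigenline. After shrinking $U_2$, the set
$$Y=\{\rho\in U_2:\ h(\rho)\in\nu(\rho)\}$$
is cut out transversally and has codimension 2. Locally on $Y$ we can write $h=fe$, with $e$ a unit section of $\nu$ and $f$ a real function.

The function $f$ cannot take both signs in a connected chart. Otherwise, take an arc joining two points of opposite sign and thicken it by small discs normal to $Y$. The boundary is a 2-sphere on which $h/|h|$ has degree $\pm1$, contrary to (a). By (c), the zero set of $f$ is nowhere dense. So there is a unique global choice of $e$ on $Y$ for which $f\ge0$.

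Extend $e$ to a smooth section of $\nu$ on $U_2$. Take $\chi\in C_c^\infty(U_2)$ with $\chi\ge0$, and $\chi>0$ on the compact set $Z\setminus U_1$. Put
$$h'=h+\chi e .$$
A zero of $h'$ in $U_2$ must lie on $Y$ and satisfy $f+\chi=0$. So the zero set of $h'$ is
$$Z'=Z\cap\{\chi=0\}\subset U_1 .$$
Since $\chi\geq 0$, we have $dh'=dh$ on $Z'$.

We claim that (a) holds for $h'$ and $Z'$. An integral class on a finite polyhedron is zero if it vanishes on all cycles modulo $k$, for every $k$. Take a 2-cycle modulo $k$ in $\mathbb R^N\setminus Z'$, transverse to $Y$. It meets $Z$ at finitely many points. Since $Z\cap Y$ is nowhere dense in $Y$, we can slide these points along $Y$ so that the cycle avoids $Z$. Outside $Z$, the maps $h+s\chi e$, $s\in[0,1]$, do not vanish. Thus $c(h')$ and $c(h)$ agree on the cycle, and the claim follows.

*Step 3: removal of the remaining zeros.* At points of $Z'$, the $\ell$-component of $dh'$ is non-zero. So near $Z'$, the zero set of the $\ell$-component of $h'$ is a hypersurface $Y'$ with normal bundle $\ell$. On $Y'$, the map $h'$ is a section of the plane bundle $\ell^\perp$, with compact zero set $Z'$.

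A circle has no higher homotopy groups. So the only obstruction to removing these zeros by a compactly supported change is the Euler class in $H^2_c(Y')$, with integer coefficients twisted by the orientation of $\ell^\perp$, or equivalently of $\ell$. Let $U$ be a small open tubular neighborhood of $Y'$. The Thom isomorphism identifies this group with
$$H^3_c(U;\mathbb Z)=H^3(B,B\setminus U;\mathbb Z).$$
Since $\ell\oplus\ell^\perp=\mathbb R^3$, it sends the Euler class, up to sign, to the pull-back by $h'$ of the generator of $H^3(\mathbb R^3,\mathbb R^3\setminus\{0\})$. This is the coboundary of the restriction of $c(h')$ to the compact set $B\setminus U$. It is zero by Step 2.

So there is a compactly supported section of $\ell^\perp$ on $Y'$ whose sum with $h'$ does not vanish. We extend it to a compactly supported section of $\ell^\perp$ on $U$ and add it to $h'$. The $\ell$-component is unchanged, so the new map has no zero in $B$. It equals $h$ on $\partial B$, which contradicts the hypothesis. ∎

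## 5 The two-thirds law for Bloch waves and for non-self-adjoint systems

Consider a periodic Hamiltonian on $\ell^2(\mathbb Z^2;\mathbb C^d)$ with smooth Bloch matrix $H(k_1,k_2)$. Let $\mathcal H_\epsilon$ be the operator obtained by Peierls substitution, with flux $\epsilon$ per cell. It has the same spectrum as $\mathrm{Op}_\epsilon(H)$ on $L^2(\mathbb R;\mathbb C^d)$, since both come from faithful representations of the rotation algebra. Theorem 2.4, applied to $H-E$, gives the following.

**Corollary 5.1 «Magnetic spectra».** *For every $E\in\operatorname{Spec}\mathcal H_0$,*
$$\operatorname{dist}(E,\operatorname{Spec}\mathcal H_\epsilon)\le C_E\,\epsilon^{2/3}.$$

Thus, at a fixed energy, no band structure opens a gap of larger order than the semi-Dirac point of [7].

**Corollary 5.2 «Arbitrary square systems».**

1. *Let $a(z)$ be a square matrix, bounded with all its derivatives, and let $E\in\mathbb C$ be an eigenvalue of some $a(z_0)$. Then $\|(\hat a-E)^{-1}\|\ge c\,\epsilon^{-2/3}$ whenever this inverse exists.*
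2. *Let $P$ be a square system of classical pseudo-differential operators of order $0$ on a closed manifold. Suppose that, for some $\theta<2/3$,*
$$\|u\|_{H^{-\theta}}\le C\big(\|Pu\|_{L^2}+\|u\|_{H^{-1}}\big),$$
*and that the same estimate holds for $P^\dagger$. Then $P$ is elliptic.*

*Proof.* For item 1, apply Theorem 2.4 to $\begin{pmatrix}0&(a-E)^\dagger\\a-E&0\end{pmatrix}$.

For item 2, the operator $\mathbf P=\begin{pmatrix}0&P^\dagger\\P&0\end{pmatrix}$ satisfies the same estimate. Suppose that its principal symbol is singular at a non-zero covector $z_0$. In a chart, choose a symbol $H$ equal to this principal symbol near $z_0$.

A suitable component in $\mathbb S$ of the vector constructed in Section 2.5 gives a function $v$ with
$$\|v\|=1,\qquad\|\hat Hv\|\le C\epsilon^{2/3},\qquad\|(\hat z-z_0)v\|\le C\epsilon^{1/3}.$$
Let $u$ be obtained from $v$ by a fixed microlocal cut-off near $z_0$, supported in the chart. Then $\|u-v\|=O(\epsilon^{1/3})$, and $\|u\|_{H^{-s}}$ is of order $\epsilon^s$ for every $s$. Also $\|\mathbf Pu\|\le C\|\hat Hv\|+O(\epsilon)$. The estimate gives $\epsilon^\theta\le C\epsilon^{2/3}$, a contradiction. ∎

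Systems of any order reduce to order $0$. The value $2/3$ is attained by $D_1+ix_1^2D_2$ and its adjoint, whereas $P$ alone may lose only half a derivative [12, Chapter 27].

## Appendix A. Pseudo-differential operators

We use the composition formula and the $L^2$ boundedness theorem [21, Chapter 4]. If $b$ is bounded with all its derivatives, then $\mathrm{Op}_\epsilon(z_jb)-\hat b\hat z_j$ is $\pm\frac{i\epsilon}2$ times the quantization of a first derivative of $b$. Using this formula once and twice gives
$$\|\mathrm{Op}_\epsilon(z_jb)u\|\le C\big(\|\hat zu\|+\epsilon\|u\|\big),\tag{A.1}$$
$$\|\mathrm{Op}_\epsilon(z_iz_jb)u\|\le C\big(\|\hat z\hat zu\|+\epsilon\|\hat zu\|+\epsilon\|u\|\big).\tag{A.2}$$

To **cut off** a smooth function on $\mathbb R^N$, we compose it with a radial map that has bounded derivatives, is the identity on $B$, and sends the complement of $B$ into $\{1<|\rho|\le2\}$.

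**Lemma A.1.** *Let $H$ satisfy Assumption 2.1, and let $\chi\in C_c^\infty$ equal $1$ near $Z$. Let $H'$ be a smooth matrix function, equal to $H$ near $\operatorname{supp}\chi$, whose derivatives of all orders are $O(1+|z|^2)$. For $\|u\|=1$,*
$$\|u-\hat\chi u\|\le C(\|\hat Hu\|+\epsilon),\qquad\|\hat H'\hat\chi u\|\le C(\|\hat Hu\|+\epsilon^2).$$

*Proof.* If $b$ is bounded with all its derivatives and vanishes near $Z$, then $\hat b=\mathrm{Op}_\epsilon(bH^{-1})\hat H+O(\epsilon)$. The choice $b=1-\chi$ gives the first bound. Next,
$$\hat H'\hat\chi=\hat\chi\hat H+\epsilon\hat b+O(\epsilon^2),$$
where $b$ is a constant multiple of $\{H,\chi\}$. This $b$ also vanishes near $Z$, which gives the second bound. ∎

The **wave packet transform** $T:L^2(\mathbb R^k)\to L^2(\mathbb R^{2k})$ is the isometry given by the scalar products with Gaussian wave packets. It satisfies $T^\dagger fT=\mathrm{Op}_\epsilon(e^{\epsilon\Delta/4}f)$, see [21, Chapter 13].

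**Lemma A.2.** *If $f$ is bounded with all its derivatives, then*
$$\|(T\hat f-fT)u\|\le C\big(\epsilon^{1/2}\|\,|\nabla f|\,Tu\|+\epsilon\|u\|\big).$$

*Proof.* It is enough to treat scalar $f$. The square of the left side is the expectation in $u$ of
$$\hat f^\dagger\hat f-\hat f^\dagger T^\dagger fT-T^\dagger\bar fT\hat f+T^\dagger|f|^2T .$$
In the symbol of this operator, the terms of order zero cancel. The term of order $\epsilon$ is $\epsilon b$, where $b$ is the sum of a constant multiple of $\{\bar f,f\}$ and of
$$\tfrac14\big(\Delta|f|^2-\bar f\Delta f-f\Delta\bar f\big)=\tfrac12|\nabla f|^2 .$$
So the operator equals $\epsilon T^\dagger bT+O(\epsilon^2)$, with $|b|\le C|\nabla f|^2$. The same proof applies when $u$ takes values in a Hilbert space. ∎

## Appendix B. Vector bundles and homotopy groups

Complex bundles of rank $r$ over $S^{2n}$ are classified by their clutching function in $\pi_{2n-1}(U(r))$. For $r\ge n$ this group is $\mathbb Z$ and is detected by $\mathcal C$. For $r<n$ one has $\mathcal C=0$. The groups for $n\le4$ are the following [17, 19].

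| | $S^2$ | $S^4$ | $S^6$ | $S^8$ |
|---|---|---|---|---|
| $r=1$ | $\mathbb Z$ | $0$ | $0$ | $0$ |
| $r=2$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $r=3$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ | $0$ |
| $r\ge4$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ |

We denote by $\Sigma$ the suspension, and by $\eta_2:S^3\to S^2$ and $\nu_4:S^7\to S^4$ the Hopf maps. We put $\eta_j=\Sigma^{j-2}\eta_2$. Section 3.2 uses the following classical facts, see [19].

- The groups $\pi_5(S^3)=\mathbb Z_2$ and $\pi_7(S^3)=\mathbb Z_2$ are generated by $\eta_3\circ\eta_4$ and $\eta_3\circ\nu_4$.
- The groups $\pi_6(S^5)=\mathbb Z_2$ and $\pi_8(S^5)=\mathbb Z_{24}$ are stable, and are generated by $\eta_5$ and $\Sigma\nu_4$.
- The inclusions of $SO(2)$ and of $SU(2)\subset SO(4)$ generate $\pi_1(SO(6))$ and $\pi_3(SO(6))$.
- For $j=1,3$, twisting the standard framing of $S^j$ defines a surjective homomorphism $\pi_j(SO(6))\to\pi_{j+6}(S^6)$, the $J$-homomorphism.
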